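# Band Gaps of Density One for Water Waves beneath Periodic Elastic Covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the total width of the pass bands for linear water waves beneath periodic arrangements of thin elastic floes. For stripes of floes in open water, the frequencies below $\Omega$ that can cross the stripes have total length $O(\Omega^{2/5+\epsilon})$. In two dimensions, where Chou found no complete band gaps, we prove that complete gaps can fill all but a vanishing fraction of the frequency axis. It suffices to take a square or triangular array of discs, of any rigidity and any radius short of contact, and to lay tapered floes of arbitrarily small area between neighbours. The frequencies below $\Omega$ that propagate in at least one direction then have total length $O(\Omega^{4/5+\epsilon})$, and at least $c\Omega^2$ complete gaps lie below $\Omega$. The cover is fixed, with bounded rigidity and finitely many pieces per period, and the depth is arbitrary. Finally, we show that Chou's unmodified equation for discs set in an unbroken plate has any prescribed number of complete gaps when the discs are stiff and the plate is much stiffer.

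## 1. Introduction

A periodic structure can forbid wave propagation over whole intervals of frequency. For water waves this effect bears on breakwaters, floating platforms and the filtering of swell by sea ice. A gap is *complete* if it forbids propagation in every horizontal direction. Such gaps have been found for arrays of vertical cylinders (McIver 2000) and for patterned beds (Hu *et al.* 2003).

Chou (1997) computed Bloch spectra for water beneath a surface of periodically varying bending rigidity. For stripes he found gaps that tend to widen with frequency. For lattices of discs a parameter search revealed no complete gaps of low order, and he concluded that the strong dispersion of flexural waves prevents them from forming. Later studies treat periodic lines and rows of elastic floes (Wang, Meylan & Porter 2007; Bennetts & Squire 2009) and rows of rigid floes (Dafydd & Porter 2026).

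Existence proofs for gaps usually rely on a small parameter and yield finitely many gaps at each value of it. Examples are high-contrast media (Figotin & Kuchment 1996; Hempel & Lienau 2000) and water in periodic channels or over periodic beds (Bakharev, Ruotsalainen & Taskinen 2013; Nazarov & Taskinen 2020; Lacave, Ménard & Sulem 2024). In two or more dimensions a Schrödinger operator with a smooth periodic potential has only finitely many gaps (Parnovski 2008). Ammari, Gao & Qiu (2026) recently constructed planar divergence-form operators with infinitely many complete gaps, by inserting infinitely many ever finer layers in the period cell. Their theorem does not address what fraction of the axis is forbidden. Gaps are known to dominate at high energy in systems whose cells communicate only through points (Avron, Exner & Last 1994; Brüning, Exner & Geyler 2003).

In this paper we prove that gaps can also dominate for flexural–gravity waves, although the fluid beneath the cover is unobstructed and neighbouring pieces of the cover meet along whole edges. To our knowledge this is the first such result for a doubly periodic water-wave problem. It reverses Chou's explanation, since strong dispersion is what produces the gaps. At frequency $\omega$, waves in open water have length of order $\omega^{-2}$, while waves under a plate have length of order $\omega^{-2/5}$. This mismatch underlies the strong reflection of short waves at an ice edge (Fox & Squire 1990). In the plane a third length is needed, and we obtain it from the shortening of flexural waves in a taper (Mironov 1988).

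In Section 2 we formulate the model and bound the total bandwidth by the coupling between pieces of the cover. Comparison with a decoupled system in trace norm is a classical device (Simon & Spencer 1989). Section 3 gives the results for one- and two-dimensional periodicity, and Section 4 summarizes them. Appendix A proves the coupling estimate, using commutators in the manner of Combes & Thomas (1973) and a regularity theorem that Borthagaray & Nochetto (2023) obtained by the method of Savaré (1998). Appendix B treats the unbroken plate.

## 2. Model of Waves beneath a Periodic Cover

### 2.1 Surface waves and floes

The water has depth $0<h\le\infty$. Its density, the gravitational acceleration and the lattice constant are set to one. As in Chou's calculations, surface tension and plate inertia are neglected. The surface is $\mathbb R^n$, where $n=2$, or $n=1$ for waves normal to stripes.

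Up to a null set, the surface is divided into bounded open *pieces*, periodically with respect to a lattice $\Gamma$ and with finitely many pieces per period. The cell $Y$ is the union of one piece from each translation class. A piece is either a *pool* of open water or a *floe* with measurable periodic rigidity $D(x)>0$. Twice the potential energy of a displacement $\eta$ is

$$U(\eta)=\int|\eta|^2+\sum_{\text{floes }F}\int_F D\left[(1-\nu)|\nabla^2\eta|^2+\nu|\Delta\eta|^2\right].\tag{2.1}$$

Here $\nabla^2\eta$ is the Hessian and $\nu\in(-1,1)$ is Poisson's ratio, so the bracket is comparable to $|\nabla^2\eta|^2$. We call $\eta$ *admissible* if it is locally $H^2$ in each floe and $U(\eta)<\infty$. All floe edges are thus free.

We use the same letter for a quadratic form and its operator. Then $U\ge1$, and $S=U^{-1}$ acts separately on each piece and is the identity on pools. Let $\mathcal N$ be the Fourier multiplier with symbol $\gamma(\xi)=|\xi|\tanh h|\xi|$. If the surface potential is $-i\omega\varphi e^{-i\omega t}$, the kinematic and dynamic conditions are $\eta=\mathcal N\varphi$ and $U\eta=\omega^2\varphi$. Hence

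$$\mathcal N\varphi=\lambda S\varphi,\qquad\lambda=\omega^2.\tag{2.2}$$

Chou's bending operator $\Delta(D\Delta)$ corresponds to $\nu=1$. It gives the same model when $n=1$, and the same equation wherever $D$ is constant. On a two-dimensional floe with free edges, however, it assigns no bending energy to any harmonic deflection. We therefore use the Kirchhoff energy (2.1) for floes, and return to $\nu=1$ for an unbroken plate in Section 3.3.

We consider two classes of cover. Throughout, $c$ and $C$ denote positive constants.

**Stripes** ($n=1$). Pools and floes are alternating intervals, and $c\le D\le C$ on the floes.

**Bridged arrays** ($n=2$). The pieces are Lipschitz domains of three kinds: pools, *blunt floes* and *bridges*. Distinct pieces of the same kind have disjoint closures. On blunt floes $c\le D\le C$. In suitable Cartesian coordinates each bridge is a set

$$|x_2|<b,\qquad u_-(x_2)<x_1<u_+(x_2),$$

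with $u_\pm$ Lipschitz and $u_+-u_-\ge c$. Put $s=\min(x_1-u_-,\,u_+-x_1)$. For a fixed $\beta\in(10/3,4)$ we require, on the bridge,

$$cs^\beta\le D\le Cs^\beta,\qquad \operatorname{dist}(x,\text{blunt floes})\ge cs,\qquad \operatorname{dist}(x,\text{pools})\ge c(b-|x_2|).\tag{2.3}$$

A bridge therefore tapers towards its two ends and has open water only along its sides. Explicit examples are given in Section 3.2. Define $\theta=1/(5-\beta)\in(3/5,1)$ and

$$\mu=\frac3{10}\ \text{ (stripes)},\qquad \mu=\min\left\{\frac{1-\theta}2,\ \frac\theta2-\frac3{10}\right\}\ \text{ (bridged arrays)}.\tag{2.4}$$

For bridged arrays the best value is $\mu=1/10$, attained at $\beta=15/4$.

### 2.2 Bloch functions and total bandwidth

For $q$ in the Brillouin zone, we solve (2.2) with $\varphi(x+a)=e^{iq\cdot a}\varphi(x)$, $a\in\Gamma$. With $G$ running over the reciprocal lattice,

$$\mathcal N_q(\varphi)=\sum_G\gamma(q+G)|\hat\varphi(q+G)|^2,\qquad \hat\varphi(\xi)=|Y|^{-1/2}\int_Y\varphi e^{-i\xi\cdot x}dx.$$

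For $\Lambda>0$ the form $\mathcal N_q+\Lambda S$ is coercive on $H^{1/2}$. The compact operator

$$R_q=\Lambda S^{1/2}(\mathcal N_q+\Lambda S)^{-1}S^{1/2}\quad\text{on }L^2(Y)$$

is continuous in $q$. Its eigenvalues are $\Lambda/(\lambda_j(q)+\Lambda)$, where $\lambda_1(q)\le\lambda_2(q)\le\cdots$ are the Bloch eigenvalues. The range of $\lambda_j$ is the $j$th band.

Let $\Sigma$ be the set of $\omega\ge0$ for which $\omega^2$ lies in some band. A gap is a component of $(0,\infty)\setminus\Sigma$. For $n=2$ every gap in this sense is complete. Since $S\le1$, comparison with open water shows that at most $C\Lambda^n$ bands meet $[0,\Lambda]$ when $\Lambda\ge1$.

**Lemma 1.** *Suppose that $R_--\varepsilon\le R_q\le R_++\varepsilon$ for all $q$, where $R_-\le R_+$ are bounded, self-adjoint and independent of $q$. If $J$ bands meet $[0,\Lambda]$, they cover a part of it of length at most*

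$$4\Lambda\left[\operatorname{Tr}(R_+-R_-)+2\varepsilon J\right].$$

*Proof.* Let $r_j^\pm$ be the max–min values of $R_\pm$. Then $\Lambda/(\lambda_j(q)+\Lambda)\in[r_j^--\varepsilon,\,r_j^++\varepsilon]$ for all $q$. Ky Fan's principle gives $\sum_{j\le J}(r_j^+-r_j^-)\le\operatorname{Tr}(R_+-R_-)$. Finally, the derivative of $\Lambda/(\lambda+\Lambda)$ has modulus at least $1/(4\Lambda)$ on $[0,\Lambda]$. ∎

### 2.3 Coupling between pieces

Fix $0<\delta<1/20$, with also $\delta<2-\beta/2$ for bridged arrays. Let $\Lambda$ be large and put $M=\Lambda^\delta$. We write $A\lesssim B$ if $A\le C\Lambda^{c_0\delta}B$, where $c_0$ is an absolute constant and $C$ is independent of $\Lambda$.

We first remove the long-range part of the fluid response. Choose a smooth radial function $\gamma_*(\xi)\ge\max(1,|\xi|)$ that equals $|\xi|$ for $|\xi|\ge2$. Let $\tilde{\mathcal N}$ have symbol $\tilde\gamma(\xi)=M\gamma_*(\xi/M)$, and on the whole surface set

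$$K=\tilde{\mathcal N}^{-1},\qquad E=U+\Lambda K,$$

$$\tilde R=\Lambda S^{1/2}(\tilde{\mathcal N}+\Lambda S)^{-1}S^{1/2}=1-U^{1/2}E^{-1}U^{1/2}.\tag{2.5}$$

The two expressions agree because both equal $1-(1+\Lambda S^{1/2}KS^{1/2})^{-1}$. The following estimate is proved in Appendix A.

**Proposition 2.** *For stripes and bridged arrays, the block of $\tilde R$ between two distinct pieces at distance $\ell$ is a sum $T+T'$ with the following properties. The trace norm of $T$ is $\lesssim\Lambda^{-\mu}$, and $T=0$ if $\ell>0$. For every $k$, $\|T'\|\le C_k\Lambda^{-k}(1+\ell)^{-k}$.*

**Proposition 3.** *The bands cover a part of $[0,\Lambda]$ of length $\lesssim\Lambda^{1-\mu}$.*

*Proof.* We first compare $R_q$ with the Bloch fibre $\tilde R_q$ of $\tilde R$. We have

$$0\le\tilde\gamma-\gamma\le CM(1+|\xi|/M)^{-8}.$$

The functions $x^\alpha e^{i\xi\cdot x}1_Y$, $|\alpha|\le2$, are admissible, with $U\le C(1+|\xi|)^4$. Let $g_{\alpha,\xi}$ be their images under $U^{1/2}$. Then $\partial^\alpha\hat\varphi(\xi)$ is a constant multiple of $\langle g_{\alpha,\xi},S^{1/2}\varphi\rangle$.

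By Sobolev's inequality, $|\hat\varphi(q+G)|^2$ is bounded, uniformly in $q$, by the squared $H^2$ norm of $\hat\varphi$ on a ball of fixed radius about $G$. Summing over $G$ gives

$$0\le\tilde{\mathcal N}_q-\mathcal N_q\le\Lambda S^{1/2}ZS^{1/2},$$

where the form

$$Z(f)=\frac{CM}{\Lambda}\sum_{|\alpha|\le2}\int\frac{|\langle g_{\alpha,\xi},f\rangle|^2}{(1+|\xi|/M)^{8}}\,d\xi$$

is independent of $q$ and has $\operatorname{Tr}Z\le CM^7/\Lambda$. In particular $\|Z\|\le1/2$ for large $\Lambda$. Since $0\le\tilde R_q\le1$, monotonicity of the inverse and the resolvent identity give

$$\tilde R_q\le R_q\le\tilde R_q+\tilde R_qZ^{1/2}\left(1-Z^{1/2}\tilde R_qZ^{1/2}\right)^{-1}Z^{1/2}\tilde R_q\le\tilde R_q+2\tilde R_qZ\tilde R_q.\tag{2.6}$$

Next write $\tilde R_q=\sum_{a\in\Gamma}e^{iq\cdot a}X_a$, where $X_a$ is the block of $\tilde R$ between $Y$ and $Y+a$. For $a\ne0$, Proposition 2 gives $X_a=T_a+T_a'$. Here $T_a=0$ outside a fixed finite set $\mathcal A$, and $\sum\|T_a'\|\le C\Lambda^{-4}$. Put

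$$Z_1=\tfrac12\sum_a\left(|T_a|+|T_a^*|\right),\qquad Z_2=C\sum_{a\in\mathcal A\cup\{0\}}X_a^*ZX_a.$$

The inequality $2|\langle f,Tf\rangle|\le\langle f,(|T|+|T^*|)f\rangle$ controls $\tilde R_q-X_0$. The Cauchy–Schwarz inequality controls the last term of (2.6). Together they give

$$X_0-Z_1-C\Lambda^{-4}\le R_q\le X_0+Z_1+Z_2+C\Lambda^{-4}.$$

Now $\operatorname{Tr}Z_1\lesssim\Lambda^{-\mu}$ and $\operatorname{Tr}Z_2\lesssim\Lambda^{-1}$. Lemma 1, with $J\le C\Lambda^2$, completes the proof. ∎

## 3. Results and Discussion

**Theorem 4.** *Consider any cover by stripes or any bridged array, in any depth, and let $\mu$ be given by (2.4).*

*(i) For every $\epsilon>0$ and $\Omega\ge1$,*

$$|\Sigma\cap[0,\Omega]|\le C_\epsilon\,\Omega^{1-2\mu+\epsilon}.$$

*(ii) Every gap $(\omega_-,\omega_+)$ satisfies $\omega_+^2-\omega_-^2\le C$.*

*(iii) For large $\Omega$ there are at least $c\Omega^2$ gaps below $\Omega$.*

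*Proof.* (i) Take $\Lambda=\Omega^2$ and $\delta$ small in Proposition 3. Since $d\omega=d\lambda/(2\omega)$, we get $|\Sigma\cap[\Omega/2,\Omega]|\le C_\epsilon\Omega^{1-2\mu+\epsilon}$. Sum over dyadic intervals.

(ii) Fix $q$ and a nonzero smooth function $\chi$ supported inside a pool of $Y$. For $\lambda\ge0$ let $\varphi$ be the Bloch extension of $\chi e^{i\lambda x_1}$, and put $r=\mathcal N\varphi-\lambda\varphi$.

The transform $\hat\varphi$ decays rapidly away from $\lambda e_1$, and $|\gamma(\xi)-\lambda|\le C+|\xi-\lambda e_1|$. Hence $\|r\|_{L^2(Y)}\le C$. On the floes $r=\mathcal N\varphi$ has bounded second derivatives, because the kernel of $\mathcal N$ and its derivatives are $O(|x|^{-n-1})$ away from the origin. Thus $U(r)\le C$ on $Y$, uniformly in $\lambda$.

Choose Bloch eigenfunctions $\varphi_j$ such that the $f_j=S^{1/2}\varphi_j$ form an orthonormal basis of $L^2(Y)$. Since $S\varphi=\varphi$,

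$$\langle f_j,U^{1/2}r\rangle=\langle\varphi_j,r\rangle=(\lambda_j(q)-\lambda)\langle f_j,\varphi\rangle.$$

Summing squares gives $\min_j|\lambda_j(q)-\lambda|\le C/\|\chi\|$, which proves (ii).

(iii) In the variable $\lambda$, the gaps occupy a length $\Omega^2(1-o(1))$ of $[0,\Omega^2]$ by Proposition 3, and each has bounded length by (ii). ∎

### 3.1 One-dimensional periodicity

For stripes, Theorem 4 gives

$$|\Sigma\cap[0,\Omega]|=O(\Omega^{2/5+\epsilon}).$$

This applies to Chou's strips in open water at every rigidity, filling fraction and depth. The widening that he observed among the first gaps cannot continue in this case, since a gap near $\omega$ has width at most $C/\omega$. The pass bands, however, shrink faster on average. The fraction of frequencies below $\Omega$ that can cross the array is $O(\Omega^{-3/5+\epsilon})$.

### 3.2 Two-dimensional periodicity

Take discs of any radius $r_d<1/2$ and any constant rigidity, centred on a square or triangular lattice of unit spacing. Choose any $0<b\le r_d/4$. Between neighbouring discs centred at $(0,0)$ and $(1,0)$, place the floe

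$$|x_2|<b,\qquad\sqrt{r_d^2-x_2^2}<x_1<1-\sqrt{r_d^2-x_2^2},$$

with rigidity $D=D_b\,s^{15/4}$ for any $D_b>0$. Its thickness is proportional to $s^{5/4}$ and its area is less than $2b$. Do the same along every edge of the lattice.

The remaining water forms one Lipschitz pool in each square or triangular face, and distinct pools are at least $2b$ apart. The conditions (2.3) hold, so this is a bridged array with $\mu=1/10$. Therefore

$$|\Sigma\cap[0,\Omega]|=O(\Omega^{4/5+\epsilon}),$$

and at least $c\Omega^2$ complete gaps lie below $\Omega$. No tuning is involved. The conclusion survives multiplication of $D$ by any periodic function bounded above and below by positive constants.

The following heuristic count explains the design and is not used in the proof. Two kinds of bounded piece cannot tile the plane while each kind remains separated, so a third kind is needed. The wavelengths in the blunt floes, at the ends of the bridges and in the pools are $\lambda^{-1/5}$, $\lambda^{-\theta}$ and $\lambda^{-1}$. The amplitude transmitted across an edge scales as the square root of the ratio of wavelengths. A blunt edge supports $\lambda^{1/5}$ modes, so its total coupling to a bridge is $\lambda^{3/10-\theta/2}$. The corner of a bridge couples to a pool with strength $\lambda^{(\theta-1)/2}$. Both tend to zero exactly when $10/3<\beta<4$.

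### 3.3 Complete gaps in an unbroken plate

Chou's own equation, without open water or tapers, also has complete gaps. Let the surface be one plate, with $\eta$ locally in $H^2(\mathbb R^2)$ and

$$U(\eta)=\int|\eta|^2+D|\Delta\eta|^2.$$

Let $D=D_2$ in a lattice of discs with disjoint closures, and $D=D_1$ outside them.

**Theorem 5.** *For every lattice, disc radius, depth and integer $N$, there is $D_*$ such that this plate has at least $N$ complete gaps whenever $D_2\ge D_*$ and $D_1\ge D_*D_2$.*

The proof is in Appendix B. It does not locate the gaps, so it need not conflict with a search confined to the lowest bands and to moderate contrast.

## 4. Summary and Conclusions

We have bounded the total bandwidth of flexural–gravity waves by the coupling between pieces of a periodic cover. The conclusions are these. (1) For stripes in open water, the pass bands have density zero. (2) Doubly periodic covers of bounded rigidity can have infinitely many complete gaps, and these can have density one. (3) Any square or triangular array of separated discs acquires this property when tapered floes of arbitrarily small area are added. (4) In both settings the individual gaps narrow with frequency, and at least $c\Omega^2$ of them lie below $\Omega$. (5) Chou's unbroken two-valued plate has arbitrarily many complete gaps at high contrast.

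The exponents are upper bounds and are not claimed to be optimal. The constants have not been computed. The results concern the linear thin-plate model, which ceases to describe real water and ice at sufficiently short wavelengths. Whether discs in open water without bridges have finitely many complete gaps is not decided here.

## Appendix A. Coupling between Pieces of the Cover

We prove Proposition 2. For $f\in L^2$ put $\eta=E^{-1}U^{1/2}f$. Then $E(\eta)\le\|f\|^2$. By (2.5), the off-diagonal blocks of $\tilde R$ are, up to sign, those of the map $f\mapsto U^{1/2}\eta$.

The kernel of $K$ is $\kappa(x)=M^{n-1}\kappa_*(Mx)$, where $\kappa_*$ is the inverse transform of $1/\gamma_*$. The function $\kappa_*$ is smooth off the origin and decays rapidly with all its derivatives. It satisfies $|\partial^\alpha\kappa_*|\le C_\alpha|x|^{1-n-|\alpha|}$, except for a logarithmic singularity when $n=1$ and $\alpha=0$. Also

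$$cM^{-1}\|\eta\|^2_{H^{-1/2}}\le K(\eta)\le C\|\eta\|^2_{H^{-1/2}}.$$

### A.1 Pointwise bounds on the floes

Each point $x$ of a floe $F$ is the vertex of a cone $Q_r\subset F$, of fixed aperture and any height $r\le r_0$, on which $D(y)\ge cD(x)$. For stripes and blunt floes this is the usual cone condition. In a bridge, take a narrow cone pointing away from the nearer end, nearly parallel to the $x_1$ axis and tilted towards the line $x_2=0$. Since $u_\pm$ are Lipschitz, on this cone

$$s(y)\ge c\left(s(x)+|x-y|\right).\tag{A1}$$

Sobolev's integral representation (Brenner & Scott 2008, ch. 4) gives

$$|\eta(x)|\le\Big|\int\eta\rho\Big|+C\int_{Q_r}|x-y|^{2-n}|\nabla^2\eta|\,dy,\tag{A2}$$

$$|\nabla\eta(x)|\le\frac Cr\sup_{Q_r}|\eta|+C\int_{Q_r}|x-y|^{1-n}|\nabla^2\eta|\,dy.\tag{A3}$$

Here $\rho\in C_c^\infty(Q_r)$ and $\|\rho\|_{H^{1/2}}\le Cr^{-(n+1)/2}$.

Choose a periodic family of smooth cut-offs $\chi_F$ equal to one on $F$. For admissible $\eta$ put

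$$e_F^2=U(1_F\eta)+\Lambda\|\chi_F\eta\|_{H^{-1/2}}^2.$$

Bounded overlap of the cut-offs gives $\sum_Fe_F^2\le CM\,E(\eta)$. By (A2),

$$|\eta(x)|\le C\left(\Lambda^{-1/2}r^{-(n+1)/2}+r^{2-n/2}D(x)^{-1/2}\right)e_F.$$

Taking $r=(D(x)/\Lambda)^{1/5}$ yields

$$|\eta(x)|\le C\Lambda^{-(4-n)/10}D(x)^{-(n+1)/10}e_F.\tag{A4}$$

In a bridge, (A1) and (A2) with $r=r_0$ also give $|\eta(x)|\le Cs^{1-\beta/2}e_F$. With $t=\Lambda^{-\theta}$, this bound and (A4) combine to

$$|\eta(x)|\le C\Lambda^{-(1-\theta)/2}s^{-1}\min\left\{(s/t)^{2-\beta/2},\,(s/t)^{1-3\beta/10}\right\}e_F.$$

The first exponent exceeds $\delta$ and the second is negative. Hence, in a bridge,

$$|\eta(x)|\lesssim\Lambda^{-(1-\theta)/2}s^{-1+\delta}E(\eta)^{1/2}.\tag{A5}$$

Finally, (A4) gives $D^{1/2}|\eta|\le C\Lambda^{-1/5}e_F$ on every floe. Then (A3) with $r=\Lambda^{-1/10}$ and Young's inequality give $\|D^{1/2}\nabla\eta\|_{L^2(F)}\le C\Lambda^{-1/10}e_F$. Summing over floes and using $\delta<1/20$, we obtain

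$$\|D^{1/2}\nabla^i\eta\|_{L^2(\text{floes})}\le CM^{i-2}E(\eta)^{1/2},\qquad i=0,1,2.\tag{A6}$$

### A.2 Pieces that do not touch

Let two pieces be at distance $\ell>0$. By periodicity $\ell\ge c$. Choose a bounded smooth real function $\psi$ equal to $0$ on one piece and to $\ell$ on the other, with first and second derivatives bounded independently of the pair. By (A6), multiplication by $\psi$ preserves admissibility. Writing $\operatorname{ad}X=\psi X-X\psi$, we claim that

$$|\langle\eta',(\operatorname{ad}^kE)\eta\rangle|\le C_kM^{-k}E(\eta)^{1/2}E(\eta')^{1/2},\qquad k\ge1.\tag{A7}$$

The form $\operatorname{ad}^kU$ vanishes for $k>4$. Otherwise it is a sum of integrals of $D\,\partial^\alpha\eta\,\overline{\partial^{\alpha'}\eta'}$ against bounded functions, with $|\alpha|,|\alpha'|\le2$ and $|\alpha|+|\alpha'|\le4-k$. These are controlled by (A6).

The operator $\operatorname{ad}^kK$ has kernel $(\psi(x)-\psi(y))^k\kappa(x-y)$. Schur's test bounds it by $C_kM^{-k-1}$ and its gradient by $C_kM^{-k}$. Thus $\|\tilde{\mathcal N}\operatorname{ad}^kK\|\le C_kM^{-k}$. Taking adjoints and interpolating gives the same bound for $\tilde{\mathcal N}^{1/2}(\operatorname{ad}^kK)\tilde{\mathcal N}^{1/2}$. This proves (A7).

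Repeated use of $\operatorname{ad}(E^{-1})=-E^{-1}(\operatorname{ad}E)E^{-1}$ now gives

$$\|U^{1/2}\operatorname{ad}^k(E^{-1})U^{1/2}\|\le C_kM^{-k}.$$

Between our two pieces, the block of this operator is $\pm\ell^k$ times that of $\tilde R$. The latter therefore has norm at most $C_k(M\ell)^{-k}$. Since $k$ is arbitrary, Proposition 2 holds for pieces that do not touch.

### A.3 Screening of a source

Let $O$ be either a pool or the exterior of one blunt floe $B$, and let $O'$ be the interior of its complement. Put

$$t=\Lambda^{-1}\ \text{ (pool)},\qquad t=\Lambda^{-\theta}\ \text{ (exterior of }B),\qquad\sigma=(\Lambda t)^{1/2}.$$

For $g\in H^{1/2}(\mathbb R^n)$, let $\mathcal Lg$ be the admissible function $v$ vanishing outside $O$ such that $\langle\eta',Ev\rangle=\Lambda\langle\eta',g\rangle$ for all admissible $\eta'$ vanishing outside $O$. It depends only on the restriction of $g$ to $O$. Taking $\eta'=v$ gives

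$$E(\mathcal Lg)\le\Lambda\tilde{\mathcal N}(g)\lesssim\Lambda\|g\|^2_{H^{1/2}}.\tag{A8}$$

We use two published facts.

* If $V$ is a bounded Lipschitz domain, $w\in H^{1/2}(\mathbb R^n)$ is supported in $\overline V$, and $|\nabla|w=F\in L^2(V)$ in $V$, then $\|w\|_{H^{1-\delta}(\mathbb R^n)}\le C_\delta\|F\|_{L^2(V)}$. This is Theorem 1.1 of Borthagaray & Nochetto (2023) for the half-Laplacian, combined with the embedding of Besov into Sobolev spaces.
* For $|\tau|<1/2$, the indicator function of a Lipschitz domain is a bounded multiplier on $H^\tau(\mathbb R^n)$, and no nonzero element of $H^\tau$ is supported on its boundary (Triebel 2002).

**Lemma 6.** *If $y\in L^2$ vanishes on $O$, then $U(\mathcal LKy)^{1/2}\lesssim\sigma\|y\|$.*

*Proof.* Let $w\in H^{1/2}$ be the variational solution of $\tilde{\mathcal N}w=y$ in $O'$ with $w=0$ on $O$. Then $\|w\|\le\|y\|/M$. Since $\|\tilde{\mathcal N}-|\nabla|\|\le CM$, the function $|\nabla|w$ has $L^2(O')$ norm at most $C\|y\|$.

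If $O'=B$, the first fact applies directly. If $O$ is a pool, split $w$ with smooth cut-offs, whose commutators with $|\nabla|$ are bounded on $L^2$. The first fact applies to the parts near the pool, and the remaining part solves an equation with $L^2$ data on all of $\mathbb R^n$. In both cases, with $p=y-\tilde{\mathcal N}w$,

$$\|w\|_{H^{1-\delta}}+\|p\|_{H^{-\delta}}\lesssim\|y\|.$$

The distribution $p$ is supported in $\overline O$, so $1_Op=p$. Also $Kp=Ky$ on $O$. Hence $\mathcal LKy$ minimizes

$$U(v)+\Lambda K(v-p)$$

among admissible $v$ vanishing outside $O$. It suffices to find one $v$ for which this is $\lesssim\sigma^2\|y\|^2$.

Take $v=1_O(\rho_t*p)$, where $\rho_t$ is a standard mollifier of radius $t$. Then $\|v\|\lesssim\|y\|$, and

$$K(v-p)\le C\|1_O(\rho_t*p-p)\|^2_{H^{-1/2+\delta}}\le Ct^{1-4\delta}\|p\|^2_{H^{-\delta}}\lesssim t\|y\|^2.$$

This settles the case of a pool.

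For the exterior of $B$ we must also bound the bending energy of $v$. Let $d_B=\operatorname{dist}(x,B)$. By (2.3) and the separation of blunt floes, $D\le C\min(1,d_B)^\beta$ on the floes in $O$. On the whole plane,

$$\|\nabla^2(\rho_t*p)\|\lesssim t^{-2}\|y\|.$$

Now let $r\ge4t$. Off $\overline B$ we have $p=-\tilde{\mathcal N}w$, and $w$ is supported in $\overline B$. The kernel of $\nabla^2\tilde{\mathcal N}$ is $O(|x|^{-5})$. Replace it inside $|x|<r/4$ by a function of size $O(r^{-5})$, chosen so that the resulting kernel $k_r$ has integral zero. Then $\nabla^2p=-k_r*w$ wherever $d_B\ge r/2$, and

$$|\hat k_r(\xi)|\le Cr^{-3}\min(1,r|\xi|)\le Cr^{-2-\delta}|\xi|^{1-\delta}.$$

Consequently $\|\nabla^2(\rho_t*p)\|_{L^2(d_B\ge r)}\lesssim r^{-2-\delta}\|y\|$. Summing over the region $d_B\le4t$ and the dyadic shells beyond it, and using $\beta<4$, we bound the bending energy by

$$\lesssim t^{\beta-4}\|y\|^2=\Lambda t\,\|y\|^2=\sigma^2\|y\|^2.\qquad∎$$

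We next pass to a point source at $x\in O'$, with $d=\operatorname{dist}(x,O)\le C$. Let $v_x=\mathcal L\kappa(\cdot-x)$. This is well defined, because we may multiply $\kappa(\cdot-x)$ by a cut-off that vanishes within $d/2$ of $x$ and equals one beyond distance $d$. Interpolation between $L^2$ and $H^1$ shows that the product has $H^{1/2}$ norm $\lesssim d^{-2/3}$. By (A8),

$$E(v_x)^{1/2}\lesssim\Lambda^{1/2}d^{-2/3}.\tag{A9}$$

For a second bound, fix $k$ with $k\delta\ge1$. Let $y$ be a rescaled smooth bump of radius $d/(4M)$ about $x$, with integral one and vanishing moments of orders $1,\dots,k$. Then $\|y\|\lesssim d^{-n/2}$. By Taylor's theorem, $Ky-\kappa(\cdot-x)$ times the same cut-off has $H^1$ norm at most $C_kM^{-k}d^{-n/2}$. Lemma 6 and (A8) therefore give

$$U(v_x)^{1/2}\lesssim\sigma d^{-n/2}.$$

For $n=2$ take the geometric mean of this bound and (A9), with weights $1-3\delta$ and $3\delta$. In both dimensions we obtain

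$$U(v_x)^{1/2}\lesssim\sigma d^{-1+\delta}.\tag{A10}$$

### A.4 Pieces that touch

Let $f$ be supported in $O'$. Test the equation $E\eta=U^{1/2}f$ with functions vanishing outside $O$. Since $U$ acts separately on each piece,

$$1_O\eta=-\mathcal LK(1_{O'}\eta).$$

The contribution of a floe $F\subset O'$ to $U^{1/2}1_O\eta$ is thus

$$-\int_F\eta(x)\,U^{1/2}v_x\,dx.$$

The interchange of $\mathcal L$ and the integral is justified by (A4), (A5) and (A9). As a function of $f$, this expression is an integral of rank-one operators. If $|\eta(x)|\le m(x)\|f\|$, then by (A10) its trace norm is

$$\lesssim\sigma\int_Fm(x)\,d^{-1+\delta}\,dx.\tag{A11}$$

On a stripe or blunt floe, $d^{-1+\delta}$ is integrable because the boundary is Lipschitz. On a bridge next to a pool, (2.3) gives

$$\int s^{-1+\delta}d^{-1+\delta}\,dx\le C\int s^{-1+\delta}(b-|x_2|)^{-1+\delta}\,dx<\infty.$$

Inserting (A4) or (A5) in (A11) gives the following bounds.

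| $O$ | $F$ | Trace norm $\lesssim$ |
|---|---|---|
| pool ($n=1$) | stripe | $\Lambda^{-3/10}$ |
| pool ($n=2$) | blunt floe | $\Lambda^{-1/5}$ |
| pool ($n=2$) | bridge | $\Lambda^{-(1-\theta)/2}$ |
| exterior of $B$ | $B$ | $\Lambda^{3/10-\theta/2}$ |

Each entry is at most $\Lambda^{-\mu}$.

When $O$ is a pool, $O'$ also contains pieces that do not touch it, all at distance at least $c$. Since $\kappa_*$ decays rapidly, their total contribution to $K(1_{O'}\eta)$ agrees on $O$ with a function of $H^1$ norm at most $C_kM^{-k}\|f\|$, for every $k$. By (A8) this part belongs to the remainder $T'$.

Two pieces that touch are of different kinds. Either one of them is a pool, or they are a blunt floe and a bridge. The cases above and their adjoints therefore cover every touching pair, and Proposition 2 follows. ∎

## Appendix B. The Unbroken Plate

We prove Theorem 5. By continuity it suffices to estimate the bands for $q\ne0$, where $\lambda_j(q)$ are the min–max values of $U(\eta)/\mathcal N_q^{-1}(\eta)$. Let $\lambda_j'(q)$ be the values obtained by dropping $\|\eta\|^2$ from $U$. Since $1\le\gamma(\xi)^{-1}+|\xi|^4$ and $D\ge D_2$,

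$$\lambda_j'\le\lambda_j\le(1+D_2^{-1})\lambda_j'+1.\tag{B1}$$

Put $P=\Delta^2\mathcal N$. The substitution $f=D^{1/2}\Delta\eta$ shows that the $1/\lambda_j'$ are the eigenvalues of $D^{-1/2}P^{-1}D^{-1/2}$. Hence $\lambda_j'/D_2=\tau_j(q,\varepsilon)$, the Bloch eigenvalues of

$$Pm=\tau w_\varepsilon m.$$

Here $w_\varepsilon=1$ in the discs and $w_\varepsilon=\varepsilon=D_2/D_1$ outside them.

The form $P+w_0$ is coercive on Bloch functions in $H^{5/2}$, uniformly in $q$. The compact operator $w_\varepsilon^{1/2}(P+w_\varepsilon)^{-1}w_\varepsilon^{1/2}$ is therefore jointly continuous in $q$ and $\varepsilon\in[0,1]$. With (B1), this shows that for each $j$,

$$\lambda_j(q)/D_2\to\tau_j(q,0)\quad\text{uniformly in }q,\qquad\text{as }D_2\to\infty,\ \varepsilon\to0.$$

It remains to prove that the bands of $\tau_j(\cdot,0)$ leave infinitely many gaps.

Let $B$ be one disc. Choose a smooth map $\vartheta:\mathbb R^2\to\mathbb R^2$ with $\vartheta(x+a)=\vartheta(x)+a$ for $a\in\Gamma$, and $\vartheta=0$ near $\overline B$. Let $P_q=e^{-iq\cdot\vartheta}Pe^{iq\cdot\vartheta}$ act on periodic functions. Then $\tau_j(q,0)$ are the eigenvalues in $L^2(B)$ of the form

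$$A_q(u)=\min\{P_q(m):m=u\text{ on }B\}.$$

Let $m$ be the minimizer for $q=0$. It is linear in $u$ and satisfies $\|m\|^2_{H^{5/2}}\le C(A_0(u)+\|u\|^2)$. Choose a periodic cut-off $\chi$ equal to one near $\overline B$ and supported where $\vartheta$ is locally constant. On the period torus define

$$Z(u)=\|m\|^2+\|(1-\chi)m\|^2_{H^5}.$$

Since $P_0m=0$ off $\overline B$, interior regularity gives $\|(1-\chi)m\|_{H^7}\le C\|m\|_{H^{5/2}}$. The embeddings $H^{5/2}\subset L^2$ and $H^7\subset H^5$ are Hilbert–Schmidt on the two-dimensional torus. So $Z$ is of trace class relative to $A_0+1$.

Put $V_q=P_q-P_0$. The kernel of $V_q\chi$ vanishes near the diagonal and is integrable at infinity, so $V_q\chi$ is bounded on $L^2$, uniformly in $q$. As $V_q$ has order at most five, $\|V_qm\|^2\le CZ(u)$.

Every extension of $u$ has the form $m+m'$ with $m'=0$ on $B$. By minimality $\langle P_0m,m'\rangle=0$, so

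$$P_q(m+m')=A_0(u)+\langle V_qm,m\rangle+2\operatorname{Re}\langle V_qm,m'\rangle+P_q(m').$$

Also $P_q(m')\ge c\|m'\|^2$. Minimizing over $m'$ gives $|A_q(u)-A_0(u)|\le C_1Z(u)$ for all $q$.

Let $Z_\Lambda=C_1(A_0+\Lambda)^{-1/2}Z(A_0+\Lambda)^{-1/2}$. By dominated convergence, $\operatorname{Tr}Z_\Lambda\to0$ as $\Lambda\to\infty$. For large $\Lambda$, the operator $\Lambda(A_q+\Lambda)^{-1}$ lies between the two operators

$$\Lambda(A_0+\Lambda)^{-1/2}(1\pm Z_\Lambda)^{-1}(A_0+\Lambda)^{-1/2}.$$

These are independent of $q$, and their difference has trace at most $3\operatorname{Tr}Z_\Lambda$. By Lemma 1 the limiting bands cover a length $o(\Lambda)$ of $[0,\Lambda]$. They tend to infinity and their union contains no half-line, so

$$\max_q\tau_j(q,0)<\min_q\tau_{j+1}(q,0)$$

for infinitely many $j$. Any $N$ of these strict inequalities persist for $\lambda_j/D_2$ when $D_2$ and $D_1/D_2$ are large. This proves Theorem 5. ∎
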